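\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\setenumerate{label={\rm(\alph*)}}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T^2}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\DeclareMathOperator{\Div}{div}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\be}{\mathbf e}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\bz}{\mathbf z}
\newcommand{\bff}{\mathbf f}
\newcommand{\bS}{\mathbf S}
\newcommand{\bA}{\mathbf A}
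\newcommand{\bX}{\mathbf X}
\newcommand{\bW}{\mathbf W}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bSig}{\boldsymbol\Sigma}
\newcommand{\ep}{\boldsymbol\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\av}[2]{\left[#1\right]_{#2}}

\title{Global regularity for planar power law fluids,\\ with and without noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study incompressible flows on the two-dimensional torus governed by
$$d\bu=\big(\Div\bS(\ep(\bu))-\Div(\bu\otimes\bu)-\nabla\pi+\bff\big)\,dt+\Phi(\bu)\,d\bW_t,$$
where the stress has $p$-structure, as in the Carreau law $\bS(\bxi)=(1+|\bxi|^2)^{\frac{p-2}2}\bxi$. The noise is additive or multiplicative and smooth in space. For every $p\in(1,\infty)$ we show that smooth data produce a global solution with
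$$\p\Big(\bu\in C\big([0,\infty);W^{m,2}(\T)\big)\text{ for all }m\Big)=1 .$$
For $\Phi=0$ this removes the restriction $p>\frac43$ from the regularity theorem of Kaplick\'y, M\'alek and Star\'a. The proof applies It\^o's formula to the drift of the equation. For $p<2$ it yields a gain of regularity in time whose exponent does not depend on the size of the velocity gradient.
\end{abstract}

\section{Introduction}

This paper is about the smoothness of velocity fields $\bu:[0,\infty)\times\T\to\R^2$, where $\T=\R^2/\mathbb Z^2$, which solve
\begin{align}\label{eq:main}
\begin{cases}
d\bu=\big(\Div\bS(\ep(\bu))-\Div(\bu\otimes\bu)-\nabla\pi+\bff\big)\,dt+\Phi(\bu)\,d\bW_t,\\
\Div\bu=0,\qquad \bu(0)=\bu_0 .
\end{cases}
\end{align}
Here $\ep(\bu)=\frac12(\nabla\bu+\nabla\bu^T)$ is the rate of strain, $\pi$ is the pressure, $\bff$ is a body force and $\bW$ is a cylindrical Wiener process. The model for the viscous stress is
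\begin{align}\label{eq:carreau}
\bS(\bxi)=(1+|\bxi|^2)^{\frac{p-2}{2}}\bxi,\qquad p\in(1,\infty).
\end{align}
The fluid is shear thinning if $p<2$ and shear thickening if $p>2$. The precise hypotheses are collected in Section \ref{sec:frame}.

For $p=2$ we have the planar Navier--Stokes equations, whose solutions stay smooth for all time. It is a basic question whether this remains true for $p\neq2$. The system is then quasilinear. Because of the pressure and the symmetric gradient, the arguments based on Uhlenbeck structure are not available. Nor is it enough to view $\nabla\bu$ as a solution of a linear system with measurable coefficients, since such solutions can become discontinuous even in the plane \cite{Mo}. The following is known.
\begin{itemize}
\item If $\Phi=0$, global solutions with integrable second derivatives exist for all $p>1$, see \cite[Chapter 5]{MNRR}. The estimates obtained there do not bound $\nabla\bu$.
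\item H\"older continuity of the gradient was proved for planar parabolic systems with quadratic growth by Ne\v cas and \v Sver\'ak \cite{NS}, and for fluids with quadratic growth by Seregin \cite{Se}. Kaplick\'y, M\'alek and Star\'a \cite{KMS} treated periodic flows with $\frac43<p\le2$, and Kaplick\'y \cite{Ka} treated no-slip conditions with $2\le p<4$. See also \cite{FS} for a class of degenerate systems and \cite{SB} for variable exponents. All these results are deterministic.
\item For random forcing, weak solutions are constructed in \cite{TY,Br2} and solutions with second derivatives in \cite{BG}. Fractional time regularity for the $p$-Stokes system is studied in \cite{Wi}.
\end{itemize}
As far as we know, the deterministic problem has remained open for $1<p\le\frac43$, and with noise it has remained open for the law \eqref{eq:carreau} with any $p\ne2$. We settle the periodic problem in the whole range. Our results are these.
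\begin{itemize}
\item The drift $\bw=\Div\bS(\ep(\bu))-\Div(\bu\otimes\bu)-\nabla\pi+\bff$ satisfies almost surely
\begin{align}\label{eq:introw}
\sup_{t\in(0,T)}\int_{\T}|\bw|^2\,dx+\int_0^T\!\!\int_{\T}(1+|\ep(\bu)|^2)^{\frac{p-2}2}|\ep(\bw)|^2\,dx\,dt<\infty
\end{align}
(see Theorem \ref{thm:drift}).
\item For every $p\in(1,\infty)$ and smooth $\bu_0$, $\bff$, system \eqref{eq:main} has a unique global solution, and almost surely it is $C^\infty$ in space at all times (see Theorem \ref{thm:main}). The case $\Phi=0$ is included.
\end{itemize}

\begin{remark}
\begin{enumerate}
\item Our starting point is the method of Breit \cite{Br} for stochastic $p$-Laplace systems. There the test functions of regularity theory are replaced by It\^o's formula for functionals of the spatial derivatives. It is pointed out in \cite{Br} that the deterministic estimate for $\partial_t\bu$ cannot hold in the presence of noise, and the planar theory rests on exactly this estimate. We apply the same method to the drift, which is again an It\^o process. The result \eqref{eq:introw} takes the place of the missing estimate.
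\item The number $\frac43$ can be explained as follows. Let $p<2$ and $|\ep(\bu)|\le K$. The equation for $\bw$ has ellipticity ratio $K^{2-p}$, so linear theory gains regularity only of order $K^{p-2}$. A second factor $K^{2-p}$ is lost in passing from $\bw$ to $\nabla^2\bu$. One arrives at $\|\ep(\bu)\|_\infty^p\lesssim K^{2(2-p)}$ up to logarithms, which is useful only for $p>\frac43$. The main new step, Lemma \ref{lem:time}, removes the first loss. It uses the fact that the flux in the equation for $\bw$ is, up to noise, the time derivative of the stress.
\item Several other ideas are borrowed. Estimating the time derivative first and then treating each time as an elliptic problem goes back to \cite{NS}. Tracking the dependence on $K$ is the strategy of \cite{KMS}. We use Widman's hole filling \cite{Wid} and a logarithmic interpolation as in \cite{BrGa}. Theorem \ref{thm:stat} is close in spirit to \cite{FS} and to the Campanato estimates of \cite{DKS}. Lemma \ref{lem:path} is a form of the standard relations between the stress and the natural distance, see \cite{DE}.
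\item We assume periodic boundary conditions, a viscosity which is finite and positive at zero shear, and noise coefficients which are smooth in space. Nothing is claimed outside this setting.
\end{enumerate}
\end{remark}

The paper is organized as follows. Section \ref{sec:local} constructs a smooth solution up to a stopping time and shows that it can only break down in $C^{1,\gamma}$. Section \ref{sec:stat} contains an estimate at a fixed time. In Section \ref{sec:drift} we apply It\^o's formula to the drift. In Section \ref{sec:global} we improve the regularity of the drift and exclude the breakdown.

\section{Probability framework}\label{sec:frame}

We fix a probability space $(\Omega,\mathcal F,\p)$ with a complete, right-continuous filtration $(\mathcal F_t)$ and a sequence $\bW=(W^k)_{k\in\N}$ of independent $(\mathcal F_t)$-Brownian motions. Let $H$ be the space of divergence-free fields in $L^2(\T;\R^2)$, with scalar product $(\cdot,\cdot)$, and let $\PP$ be the orthogonal projection onto $H$. We write $\|\cdot\|_q$ for the norm of $L^q(\T)$. The space $H^m=H\cap W^{m,2}$ carries the scalar product $(\bu,\bv)_{H^m}=\sum_{j\le m}(\nabla^j\bu,\nabla^j\bv)$.

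The noise is $\Phi(\bu)\,d\bW=\sum_k\Phi_k(\bu)\,dW^k$ with $\Phi_k:H\to H$. We assume that for all $\bu,\bv\in H$ and $m\in\N$
\begin{align}\label{eq:Phi}
\sum_k\|\Phi_k(\bu)-\Phi_k(\bv)\|_2^2\le c\|\bu-\bv\|_2^2,\qquad
\sum_k\|\Phi_k(\bu)\|_{H^m}^2\le c_m(1+\|\bu\|_2^2).
\end{align}
This covers $\Phi=0$ and spatially smooth additive noise. It also covers $\Phi_k(\bu)=\PP(\varrho*g_k(\cdot,\bu))$, where $\varrho$ is a smooth kernel and $(g_k)$ is Lipschitz continuous with values in $\ell^2$.

Put $\jb{\bxi}=(1+|\bxi|^2)^{1/2}$. The stress $\bS:\R^{2\times2}_{\rm sym}\to\R^{2\times2}_{\rm sym}$ is of class $C^\infty$ with $\bS(0)=0$. For some $p\in(1,\infty)$ and $\lambda,\Lambda>0$ it satisfies
\begin{align}\label{eq:S}
D\bS(\bxi)\bzeta:\bzeta\ge\lambda\jb{\bxi}^{p-2}|\bzeta|^2,\qquad
|D\bS(\bxi)|+\jb{\bxi}|D^2\bS(\bxi)|\le\Lambda\jb{\bxi}^{p-2}.
\end{align}
No potential or isotropy is required. It follows that $\bS$ is monotone, that $|\bS(\bxi)|\le c\jb{\bxi}^{p-1}$, and that $\bS(\bxi):\bxi\ge c^{-1}\jb{\bxi}^p-c$. The data $\bu_0,\bff\in H\cap C^\infty(\T)$ are non-random. We eliminate the pressure by setting
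$$\NN(\bu)=\PP\Div\big(\bS(\ep(\bu))-\bu\otimes\bu\big)+\bff .$$

\begin{definition}[solution]\label{def:sol}
Let $\bar p=\max\{p,2\}$. A solution to \eqref{eq:main} is an adapted process $\bu$ whose paths lie in $C([0,T];H)\cap L^{\bar p}(0,T;W^{1,\bar p})$ for all $T$, and which almost surely satisfies
\begin{align}\label{eq:int}
\bu(t)=\bu_0+\int_0^t\NN(\bu)\,ds+\sum_k\int_0^t\Phi_k(\bu)\,dW^k
\end{align}
for all $t$ in the sense of distributions. It is called smooth if its paths lie in $C([0,\infty);H^m)$ for every $m$.
\end{definition}

With a smooth field $\bu\in H$ we always associate
\begin{align}\label{eq:not}
\begin{gathered}
\be=\ep(\bu),\qquad \bA=D\bS(\be),\qquad \mu=\jb{\be}^{p-2},\qquad b=\jb{\be}^{p/2},\\
M=\max_{\T}\jb{\be},\qquad I=\int_{\T}\big(\mu|\nabla\be|^2+\jb{\be}^p\big)\,dx .
\end{gathered}
\end{align}
Note that $M,I\ge1$. We use Korn's inequality $\|\nabla\bv\|_q\le c_q\|\ep(\bv)\|_q$ for $1<q<\infty$ and the pointwise bound $|\nabla^2\bu|\le c|\nabla\be|$. Since $|\nabla b|^2\le c\mu|\nabla\be|^2$, we have
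\begin{align}\label{eq:basic}
\|b\|_q^2\le c_qI\quad(q<\infty),\qquad \|\nabla\be\|_2^2\le M^{(2-p)_+}I .
\end{align}
On $\T$ the convective term is orthogonal to both $\bu$ and $\Delta\bu$. Hence integration by parts and \eqref{eq:S} give
\begin{align}\label{eq:coer}
c^{-1}I\le-(\NN(\bu),\bu)_{H^1}+c(1+\|\bu\|_2).
\end{align}
Unless stated otherwise, constants may depend on $\bS,\Phi,\bff,\bu_0$ and on the time horizon $T$. We need the following standard form of Gronwall's lemma.

\begin{lemma}\label{lem:gron}
Let bounded stopping times $\rho_L$ increase to $\tau$. On each $[0,\rho_L]$ let $X\ge0$ be a continuous semimartingale with non-random $X(0)$, and suppose that
$$dX+G\,dt\le aX\,dt+d\mathcal M .$$
Here $a,G\ge0$ are progressive and pathwise integrable, and $\mathcal M$ is a continuous local martingale. Then $\sup_{t<\tau}X+\int_0^\tau G\,dt<\infty$ almost surely on $\{\int_0^\tau a\,dt<\infty\}$. If $X(0)=0$, then $X=0$.
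\end{lemma}

\begin{proof}
With $\chi(t)=\exp(-\int_0^ta\,ds)$ we have $\chi X+\int_0^t\chi G\,ds\le X(0)+\int_0^t\chi\,d\mathcal M$. The right-hand side is a non-negative local martingale. So it exceeds a level $x>0$ on $[0,\rho_L]$ with probability at most $X(0)/x$, uniformly in $L$.
\end{proof}

\section{Local smooth solutions}\label{sec:local}

The construction in this section is a variant of the usual Cauchy argument for Galerkin approximations, compare \cite{GZ}.

\begin{theorem}[Local existence]\label{thm:local}
There are stopping times $\rho_L\uparrow\tau^*$ and an adapted process $\bu$ with the following properties. For all $L,T,m$ it is continuous in $H^m$ on $[0,\rho_L\wedge T]$ and satisfies \eqref{eq:int} there. Almost surely on $\{\tau^*<\infty\}$,
\begin{align}\label{eq:crit}
\sup_{t<\tau^*}\|\bu(t)\|_{C^{1,\gamma}}=\infty\qquad\text{for all }\gamma\in(0,1).
\end{align}
\end{theorem}

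\begin{lemma}\label{lem:Hm}
If $\bu\in H$ is smooth and $\|\bu\|_{C^{1,\gamma}}\le L$, then
$$(\NN(\bu),\bu)_{H^m}\le c(m,\gamma,L)\big(1+\|\bu\|_{H^m}^2\big).$$
\end{lemma}

\begin{proof}
For $j\le m$ we have
$$(\nabla^j\NN(\bu),\nabla^j\bu)=-(\nabla^j\bS(\be),\nabla^j\be)+(\nabla^j(\bu\otimes\bu),\nabla^j\be)+(\nabla^j\bff,\nabla^j\bu).$$
Here $\|\bu\otimes\bu\|_{W^{j,2}}\le c(L)\|\bu\|_{H^j}$, and the case $j=0$ is clear. Let $j\ge1$. The difference $\nabla^j\bS(\be)-\bA\nabla^j\be$ is a sum of terms bounded by $c(L)|\nabla^{i_1}\be|\cdots|\nabla^{i_l}\be|$, where $0<i_1,\dots,i_l<j$ and $i_1+\dots+i_l=j$.

Let $\be_r$ be a mollification of $\be$. Then $\|\be-\be_r\|_\infty\le cLr^\gamma$, and the derivatives of $\be_r$ are bounded in terms of $r$ and $L$. We apply the Gagliardo--Nirenberg inequality
$$\|\nabla^i\bv\|_{2j/i}\le c\|\bv\|_\infty^{1-i/j}\|\nabla^j\bv\|_2^{i/j}$$
to $\bv=\be-\be_r$ with $r$ small. For every $\delta>0$ this gives $\|\nabla^i\be\|_{2j/i}\le(\delta\|\nabla^j\be\|_2+c_\delta)^{i/j}$. By H\"older's inequality,
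$$\|\nabla^j\bS(\be)-\bA\nabla^j\be\|_2\le c(L)\big(\delta\|\nabla^j\be\|_2+c_\delta\big).$$
Since $(\bA\nabla^j\be,\nabla^j\be)\ge c(L)^{-1}\|\nabla^j\be\|_2^2$, the claim follows from Young's inequality for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Let $\Pi_n$ project $H$ onto the Fourier modes of length at most $n$. The equations
$$d\bu_n=\Pi_n\NN(\bu_n)\,dt+\Pi_n\Phi(\bu_n)\,d\bW,\qquad\bu_n(0)=\Pi_n\bu_0,$$
have global solutions, because $(\NN(\bu),\bu)\le(\bff,\bu)$. For integers $L>\|\bu_0\|_{H^3}$ let $\tau_n^L$ be the first time at which $\|\bu_n\|_{H^3}=L$. We use $H^3\subset C^{1,1/2}$, Lemma \ref{lem:Hm}, It\^o's formula, the Burkholder--Davis--Gundy inequality and Gronwall's lemma to obtain
\begin{align}\label{eq:gal}
\E\Big[\sup_{t\le T\wedge\tau^L_n}\|\bu_n\|_{H^m}^2\Big]\le c(m,L,T).
\end{align}

Put $\bv_n=\bu_{n+1}-\bu_n$ and $\theta_n=T\wedge\tau_n^L\wedge\tau_{n+1}^L$. Up to time $\theta_n$ monotonicity gives $(\NN(\bu_{n+1})-\NN(\bu_n),\bv_n)\le c(L)\|\bv_n\|_2^2$. The usual estimates for products and compositions give
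$$\|(\Pi_{n+1}-\Pi_n)\NN(\bu_n)\|_2\le c(m,L)\,n^{-m}(1+\|\bu_n\|_{H^{m+2}}).$$
The corresponding errors in the noise and in the initial datum are also $O(n^{-m})$. So It\^o's formula and \eqref{eq:gal} yield $\E[\sup_{t\le\theta_n}\|\bv_n\|_2^2]\le c(m,L,T)n^{-2m}$ for every $m$. Interpolating with \eqref{eq:gal}, we find that almost surely
\begin{align}\label{eq:sum}
\sum_n\sup_{t\le\theta_n}\|\bv_n\|_{H^m}<\infty\qquad\text{for all integers }m,L,T .
\end{align}
Set $\rho_L=\inf_n\tau_n^L$ and $\tau^*=\lim_L\rho_L$. By \eqref{eq:sum}, $\bu_n$ converges in every $H^m$, uniformly on $[0,\rho_L\wedge T]$. The limit $\bu$ satisfies \eqref{eq:int} there.

Next we show that $\bu$ is unbounded in $H^3$ on $[0,\tau^*)$ if $\tau^*<\infty$. Otherwise we may fix a path satisfying \eqref{eq:sum} and integers $L,T$ such that $\tau^*<T$ and the $H^3$-norms of $\bu_0$ and of $\bu(t)$, $t<\tau^*$, are at most $L-3$. Choose $n_0$ so that the terms with $n\ge n_0$ in \eqref{eq:sum}, for $m=3$, add up to at most $\frac12$.

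Suppose that $\|\bu_n\|_{H^3}\le L-1$ on $[0,t]$ for one $n\ge n_0$ and some $t\le T$. Then $\|\bu_{n'}-\bu_n\|_{H^3}\le\frac12$ on $[0,t]$ for all $n'\ge n_0$. This follows by induction on $|n'-n|$, since at each step \eqref{eq:sum} prevents the next approximation from reaching the level $L$.

Taking $n$ large, we deduce that $\|\bu_{n_0}\|_{H^3}\le L-2$ on $[0,\tau^*]$. By continuity $\|\bu_{n_0}\|_{H^3}\le L-1$ on a larger interval. On that interval all $\bu_n$ are bounded in $H^3$ uniformly in $n$, which contradicts the definition of $\tau^*$. In particular $\tau^*>0$, and $\rho_L<\tau^*$ whenever $\tau^*<\infty$.

Finally we apply It\^o's formula to $X=1+\|\bu\|_{H^3}^2$. By Lemmas \ref{lem:Hm} and \ref{lem:gron}, $X$ is almost surely bounded on $[0,\tau^*\wedge T)$ if $\|\bu\|_{C^{1,\gamma}}$ is. It suffices to consider rational $\gamma$, so \eqref{eq:crit} follows.
\end{proof}

\section{The stationary estimate}\label{sec:stat}

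This section is deterministic, and its constants depend only on $p,\lambda,\Lambda$. The point of part (a) below is that the size $\Gamma$ of the right-hand side enters only through a logarithm.

\begin{theorem}[Stationary estimate]\label{thm:stat}
Let $\bu\in H$ be smooth and put $\bg=\PP\Div\bS(\be)$. Suppose that for some $\beta\in(0,1]$ and $\Gamma\ge1$
\begin{align}\label{eq:morrey}
\int_{B_r(x)}|\bg|^2\,dy\le\Gamma r^\beta\qquad\text{for all }x\in\T,\ 0<r\le\tfrac14 .
\end{align}
\begin{enumerate}
\item We have $M^p\le c\,\beta^{-1}I\,\log(2M\Gamma I/\beta)$.
\item The $C^\gamma$-seminorm of $\nabla\bu$ is at most $C$. Here $\gamma\in(0,1)$ and $C$ depend only on $p,\lambda,\Lambda,\beta$ and on upper bounds for $M,\Gamma,I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $x_0\in\T$. For $j\ge2$ let $B_j=B_{2^{-j}}(x_0)$ and $U_j=B_j\setminus B_{j+1}$, and write $\av{\cdot}{j}$ for the mean value over $U_j$. Put
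$$D_j=\int_{B_j}\mu|\nabla\be|^2\,dx,\qquad a_j=D_j-D_{j+1},\qquad \kappa_j=\av{\mu^2}{j}^{1/4}\av{\mu^{-2}}{j}^{1/4}.$$

\emph{Step 1: hole filling.} Write $\bu=\nabla^\perp\psi$ in $B_j$. For $k=1,2$ subtract an affine function from $\partial_k\psi$ so that the result $\chi_k$ satisfies $\av{\chi_k}{j}=0$ and $\av{\nabla\chi_k}{j}=0$. Choose $\eta\in C_0^\infty(B_j)$ with $0\le\eta\le1$, $\eta=1$ on $B_{j+1}$ and $|\nabla^i\eta|\le c2^{ij}$ for $i=1,2$. The field $\bphi_k=\nabla^\perp(\eta\chi_k)$ is divergence-free, and
$$\ep(\bphi_k)=\eta\,\partial_k\be+\mathbf r_k,\qquad |\mathbf r_k|\le c\big(2^j|\nabla\chi_k|+4^j|\chi_k|\big)\mathbf 1_{U_j}.$$
Since $|\nabla^2\chi_k|\le c|\nabla\be|$, the Sobolev--Poincar\'e inequality on $U_j$ gives
$$\av{|\mathbf r_k|^4}{j}^{1/4}\le c\av{|\nabla\be|^{4/3}}{j}^{3/4},\qquad \|\nabla\bphi_k\|_2\le c\|\nabla\be\|_2 .$$
Testing the definition of $\bg$ with $\partial_k\bphi_k$ shows that $(\partial_k\bS(\be),\ep(\bphi_k))=(\bg,\partial_k\bphi_k)$. We sum over $k$ and use \eqref{eq:S} to get
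$$\lambda D_{j+1}\le c|U_j|\av{|\mu\nabla\be|^{4/3}}{j}^{3/4}\av{|\nabla\be|^{4/3}}{j}^{3/4}+c\|\bg\|_{L^2(B_j)}\|\nabla\be\|_2 .$$
By H\"older's inequality the first term on the right is at most $c\kappa_ja_j$. By \eqref{eq:basic} and \eqref{eq:morrey} the second is at most $c(\Gamma MI)^{1/2}2^{-j\beta/2}$. Since $a_j=D_j-D_{j+1}$, we obtain
\begin{align}\label{eq:hole}
D_{j+1}\le\frac{c\kappa_j}{1+c\kappa_j}\,D_j+Q\,2^{-j\beta/2},\qquad Q=c(\Gamma MI)^{1/2}.
\end{align}
We always have $\kappa_j\le M^{|p-2|/2}$ and $D_2\le I$. So $D_j$ decays geometrically, uniformly in $x_0$. As $|\nabla^2\bu|^2\le cM\mu|\nabla\be|^2$, Morrey's Dirichlet growth theorem proves (b).

\emph{Step 2: the weight near a maximum.} For (a) we may assume that $M^p\ge C_0I\log(2M)$ with a large constant $C_0$. Choose $x_0$ with $b(x_0)=M^{p/2}$. Then $\av{b}{j}\to M^{p/2}$, whereas $\av{b}{2}\le cI^{1/2}<\frac12M^{p/2}$. Let $j_0$ be the last index with $\av{b}{j_0}<\frac12M^{p/2}$.

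Let $j>j_0$. We have $\|\nabla b\|_2^2\le cI$, and Trudinger's inequality on $U_j$ is scale invariant. Hence
$$\frac{|\{x\in U_j:\ b(x)<\frac14M^{p/2}\}|}{|U_j|}\le c\exp\Big(-\frac{M^p}{cI}\Big)\le cM^{-2|p-2|}$$
if $C_0$ is large. Outside this set $\mu/M^{p-2}$ is bounded above and below by constants. On the set it lies between $M^{-|p-2|}$ and $M^{|p-2|}$. Therefore $\kappa_j\le c$ for all $j>j_0$. Iterating \eqref{eq:hole} now gives a constant $c_1>0$ with
\begin{align}\label{eq:decay}
D_{j_0+i}\le c\,(I+Q)\,2^{-c_1\beta i}\qquad(i\ge0).
\end{align}

\emph{Step 3: summation.} Poincar\'e's inequality on $U_j\cup U_{j+1}$ gives
$$|\av{b}{j+1}-\av{b}{j}|\le c(a_j+a_{j+1})^{1/2}.$$
We sum over $j\ge j_0$. For the first $J$ terms we use the Cauchy--Schwarz inequality and $\sum_ja_j\le I$, and for the others we use \eqref{eq:decay}. This yields
$$\tfrac12M^{p/2}\le c\sum_{j\ge j_0}a_j^{1/2}\le c(JI)^{1/2}+c\beta^{-1}(I+Q)^{1/2}2^{-c_1\beta J/2}.$$
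There is an integer $1\le J\le c\beta^{-1}\log(2M\Gamma I/\beta)$ for which the last term is at most $1$. This proves (a).
\end{proof}

\section{Regularity of the drift}\label{sec:drift}

From now on $\bu$ is the process of Theorem \ref{thm:local}. We fix $T$ and put $\tau=\tau^*\wedge T$. In addition to \eqref{eq:not} we use, for $t<\tau^*$,
$$\bw=\NN(\bu),\qquad Y=1+\|\bw\|_2^2,\qquad Z=\int_{\T}\mu|\ep(\bw)|^2\,dx .$$

\begin{theorem}[Drift estimate]\label{thm:drift}
Almost surely
$$\sup_{t<\tau}\big(\|\bu\|_{H^1}^2+Y\big)+\int_0^\tau(I+Z)\,dt<\infty .$$
\end{theorem}

We begin with inequalities that hold at each fixed time. The constants $c_R$ are non-decreasing in $R$.

\begin{lemma}\label{lem:fixed}
Let $\|\bu\|_{H^1}\le R$ and $\bg=\PP\Div\bS(\be)$. Then for every $\delta>0$ the following hold.
\begin{enumerate}
\item $I\le c_RM^{(2-p)_+}Y$.
\item $\|\bw\|_4^2\le c_R(Y+Z)$ and $\|\bg-\bw\|_4\le c_RM$.
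\item $\int_{\T}|\be||\bw|^2\,dx+M^{(p-4)_+}I\le\delta Z+c_{R,\delta}IY$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:coer} we have $I\le c_RY^{1/2}(1+\|\nabla\be\|_2)$. So (a) follows from \eqref{eq:basic}.

Since $\mu^{-1}\le\jb{\be}$, H\"older's inequality gives $\|\ep(\bw)\|_{4/3}^2\le Z\|\mu^{-1}\|_2\le c_RZ$. The first part of (b) follows from Korn's inequality and $W^{1,4/3}\subset L^4$. For the second part we use $\bg-\bw=\PP(\bu\cdot\nabla\bu)-\bff$ and
$$\|\PP(\bu\cdot\nabla\bu)\|_4\le c\|\bu\|_8\|\nabla\bu\|_8\le c_RM.$$

Let $p'=p/(p-1)$. By \eqref{eq:basic} and (b),
$$\int_{\T}|\be||\bw|^2\,dx\le\|\be\|_{2p'}\|\bw\|_2^{2/p}\|\bw\|_4^{2/p'}\le c_R(IY)^{1/p}(Y+Z)^{1/p'}.$$
Young's inequality then bounds the first term in (c). The second term is at most $IY$ if $p\le4$.

Let $p>4$. By (b), condition \eqref{eq:morrey} holds with $\beta=1$ and $\Gamma=c_R(Y+Z+M^2)$. By (a) we have $I\le c_RY$. Put $\vartheta=\frac{3}{2(p-1)}\in(0,\frac12)$. Theorem \ref{thm:stat}(a) gives
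$$M^p\le c_RY\log\big(2M(Y+Z)\big)\le c_RMY(Y+Z)^\vartheta .$$
Since $\frac{p-4}{p-1}=1-2\vartheta$, it follows that $M^{p-4}\le c_RY^{1-2\vartheta}(Y+Z)^\vartheta$. Together with $I\le c_RI^{1-\vartheta}Y^\vartheta$ this yields
$$M^{p-4}I\le c_R(IY)^{1-\vartheta}(Y+Z)^\vartheta,$$
and Young's inequality applies again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:drift}]
We first apply It\^o's formula to $1+\|\bu\|_{H^1}^2$. By \eqref{eq:Phi}, \eqref{eq:coer} and Lemma \ref{lem:gron},
\begin{align}\label{eq:H1}
\sup_{t<\tau}\|\bu\|_{H^1}^2+\int_0^\tau I\,dt<\infty\qquad\text{almost surely.}
\end{align}
This is the analogue for \eqref{eq:main} of the basic estimate in \cite{Br}.

The map $\NN:H^4\to H^2$ is smooth, and its derivatives are bounded on bounded sets. On each interval $[0,\rho_L\wedge T]$, $\bu$ is an It\^o process in $H^4$. So It\^o's formula \cite[Chapter 4]{DZ} applies to $\bw=\NN(\bu)$. Writing $\Phi_k=\Phi_k(\bu)$, we get
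\begin{align}\label{eq:dw}
d\bw=\PP\Div\big(\bA\ep(\bw)+\bh\big)\,dt+d\bX,\qquad d\bX=\sum_k\NN'(\bu)\Phi_k\,dW^k,
\end{align}
where
\begin{align*}
\NN'(\bu)\Phi_k&=\PP\Div\big(\bA\ep(\Phi_k)-\bu\otimes\Phi_k-\Phi_k\otimes\bu\big),\\
\bh&=-\bu\otimes\bw-\bw\otimes\bu+\bh_0,\\
\bh_0&=\sum_k\Big(\tfrac12D^2\bS(\be)\big(\ep(\Phi_k),\ep(\Phi_k)\big)-\Phi_k\otimes\Phi_k\Big).
\end{align*}
Let $\|\bu\|_{H^1}\le R$. Then $\sum_k\|\Phi_k\|_{C^2}^2\le c_R$ by \eqref{eq:Phi}. Hence \eqref{eq:S} gives $|\bh_0|\le c_R(\jb{\be}^{p-3}+1)$ and
\begin{align}\label{eq:q}
q:=\sum_k\|\NN'(\bu)\Phi_k\|_2^2\le c_R\int_{\T}\big(\jb{\be}^{2p-6}|\nabla\be|^2+\jb{\be}^{2p-4}+1\big)\,dx\le c_RM^{(p-4)_+}I .
\end{align}
A second application of It\^o's formula shows that
\begin{align}\label{eq:dY}
dY=-2\big(\bA\ep(\bw)+\bh,\ep(\bw)\big)\,dt+q\,dt+2\,dy,\qquad dy=(\bw,d\bX).
\end{align}
We estimate the terms in turn. First, $(\bA\ep(\bw),\ep(\bw))\ge\lambda Z$. Since $\bu$ and $\bw$ are divergence-free,
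$$(\bu\otimes\bw+\bw\otimes\bu,\ep(\bw))=-\int_{\T}\be\bw\cdot\bw\,dx .$$
Finally,
$$|(\bh_0,\ep(\bw))|\le\delta Z+c_{R,\delta}\int_{\T}\big(\jb{\be}^{p-4}+\jb{\be}^{2-p}\big)\,dx\le\delta Z+c_{R,\delta}I .$$
We combine these bounds with \eqref{eq:q} and Lemma \ref{lem:fixed}(c), and take $\delta$ small. With $R(t)=\lceil1+\|\bu(t)\|_{H^1}\rceil$ the result is
$$dY+\lambda Z\,dt\le c_{R(t)}\,IY\,dt+2\,dy .$$
By \eqref{eq:H1}, the coefficient $c_{R(t)}I$ is almost surely integrable over $(0,\tau)$. Lemma \ref{lem:gron} completes the proof.
\end{proof}

\section{Global regularity}\label{sec:global}

\begin{theorem}[Global regularity]\label{thm:main}
Let $1<p<\infty$, assume \eqref{eq:Phi} and \eqref{eq:S}, and let $\bu_0,\bff\in H\cap C^\infty(\T)$. Then \eqref{eq:main} has a smooth solution on $[0,\infty)$. Every solution in the sense of Definition \ref{def:sol} coincides with it almost surely. If $\Phi=0$, then $\bu\in C^\infty([0,\infty)\times\T)$.
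\end{theorem}

The proof needs some preparation. The first lemma concerns the stress along a path of strains. On its right-hand side, one half of the weight is frozen at the starting point.

\begin{lemma}\label{lem:path}
Let $1<p\le2$ and $\bxi\in C^1([t_1,t_2];\R^{2\times2}_{\rm sym})$. Then
$$|\bS(\bxi(t_2))-\bS(\bxi(t_1))|\le c(p,\Lambda)\,\jb{\bxi(t_1)}^{\frac{p-2}2}\int_{t_1}^{t_2}\jb{\bxi}^{\frac{p-2}2}|\bxi'|\,dt .$$
\end{lemma}

\begin{proof}
Put $a=\jb{\bxi(t_1)}$ and let $\ell$ be the integral on the right. On any interval where $\jb{\bxi}\ge a/2$, the increment of $\bS(\bxi)$ is at most
$$\Lambda\int\jb{\bxi}^{p-2}|\bxi'|\,dt\le ca^{\frac{p-2}2}\ell.$$
So we may assume that there is a last time $t_*\in[t_1,t_2]$ with $\jb{\bxi(t_*)}\le a/2$, and it remains to bound the increment over $[t_1,t_*]$. Since $|(\jb{\bxi}^{p/2})'|\le\jb{\bxi}^{\frac{p-2}2}|\bxi'|$, we have $\ell\ge(1-2^{-p/2})a^{p/2}$. Hence
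$$|\bS(\bxi(t_*))-\bS(\bxi(t_1))|\le ca^{p-1}\le ca^{\frac{p-2}2}\ell .\qedhere$$
\end{proof}

Next we localize. Fix an integer $R>\|\bu_0\|_{H^1}^2+Y(0)$ and a number $K>M(0)+1$. Let $\sigma$ be the first time $t<\tau$ at which
$$\|\bu(t)\|_{H^1}^2+Y(t)+\int_0^tZ\,ds=R\qquad\text{or}\qquad M(t)=K,$$
and put $\sigma=\tau$ if there is no such time. In the rest of the paper $c$ may depend on $R$ but not on $K$. The letter $N$ denotes exponents which depend only on $p$ and may change from line to line.

Let $t<\sigma$. By Lemma \ref{lem:fixed}(a), by \eqref{eq:q} and by $\|\bu\|_\infty\le c(\|\bu\|_2+\|\be\|_4)$, we have
\begin{align}\label{eq:poly}
I\le cK^{(2-p)_+},\qquad q\le cK^p,\qquad\|\bh\|_2\le cK^N,\qquad\|\ep(\bw)\|_2^2\le KZ .
\end{align}
Consider the martingales $\bX$ and $y$ from \eqref{eq:dw} and \eqref{eq:dY}, together with $\bz=\int_0^\cdot\Phi(\bu)\,d\bW$. They take values in $H$, $\R$ and $H^3$ respectively. We multiply their integrands by $\mathbf 1_{\{t<\sigma\}}$, so that they are defined on $[0,T]$. Their quadratic variations then have densities bounded by $cK^p$.

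Let $\Xi$ be the sum of their $C^{1/3}([0,T])$-seminorms. The Burkholder--Davis--Gundy inequality and Kolmogorov's criterion give $\E[\Xi]\le cK^{p/2}$. Thus
\begin{align}\label{eq:good}
\p(\Omega\setminus\Omega_{R,K})\le cK^{-p/2},\qquad\text{where }\Omega_{R,K}=\{\Xi\le K^p\}.
\end{align}
The next two lemmas are proved path by path on $\Omega_{R,K}$.

\begin{lemma}\label{lem:time}
There is $c_2=c_2(p,\lambda,\Lambda)\in(0,\frac16]$ such that the following holds with
$$\beta=c_2K^{-(p-2)_+}.$$
On $\Omega_{R,K}$, for all $0\le t_1<t_2<\sigma$ and $s=t_2-t_1$,
\begin{align}\label{eq:key}
\|\bw(t_2)-\bw(t_1)\|_2^2+\int_{t_1}^{t_2}Z\,dt\le\beta^{-1}s\,Z(t_1)+cK^Ns^{1/3}.
\end{align}
\end{lemma}

\begin{proof}
The left-hand side is at most $5R$. So we may assume that $s\le(CK^{p+1})^{-3}$, where $C$ is the constant in $\|\ep(\bv)\|_\infty\le C\|\bv\|_{H^3}$. Then
\begin{align}\label{eq:zsmall}
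\|\ep(\bz(t)-\bz(t_1))\|_\infty\le K^{-1}\le\tfrac12\qquad\text{for }t\in[t_1,t_2].
\end{align}
Write $\bw_1=\bw(t_1)$, $\mu_1=\mu(t_1)$ and $E=\int_{t_1}^{t_2}Z\,dt$. We have
$$\|\bw(t_2)-\bw_1\|_2^2=Y(t_2)-Y(t_1)-2(\bw(t_2)-\bw_1,\bw_1).$$
Equations \eqref{eq:dw} and \eqref{eq:dY} hold for all times simultaneously. They give
\begin{align*}
\|\bw(t_2)-\bw_1\|_2^2={}&-2\int_{t_1}^{t_2}\big(\bA\ep(\bw)+\bh,\ep(\bw)-\ep(\bw_1)\big)\,dt+\int_{t_1}^{t_2}q\,dt\\
&+2\big(y(t_2)-y(t_1)\big)-2\big(\bX(t_2)-\bX(t_1),\bw_1\big).
\end{align*}
The last three terms are at most $cK^Ns^{1/3}$. By \eqref{eq:poly} and Young's inequality, the terms containing $\bh$ are at most $\frac\lambda2E+sZ(t_1)+cK^Ns$. Therefore
\begin{align}\label{eq:pre}
\|\bw(t_2)-\bw_1\|_2^2+\tfrac{3\lambda}2E\le2(\bSig,\ep(\bw_1))+sZ(t_1)+cK^Ns^{1/3},
\end{align}
where $\bSig=\int_{t_1}^{t_2}\bA\ep(\bw)\,dt$. We claim that at every point of $\T$
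\begin{align}\label{eq:Sigma}
|\bSig|\le c(p,\Lambda)\,K^{(p-2)_+/2}\,\mu_1^{1/2}\int_{t_1}^{t_2}\mu^{1/2}|\ep(\bw)|\,dt .
\end{align}

For $p\ge2$ this follows from $|\bA|\le\Lambda\mu$, $\mu\le K^{p-2}$ and $\mu_1\ge1$. For $p<2$ we remove the noise from the strain and consider
$$\bxi(t)=\be(t)-\ep(\bz(t)-\bz(t_1))=\be(t_1)+\int_{t_1}^t\ep(\bw)\,dt'.$$
This path is $C^1$ in time, with $\bxi'=\ep(\bw)$. Hence
$$\bSig=\bS(\bxi(t_2))-\bS(\bxi(t_1))+\int_{t_1}^{t_2}\big(D\bS(\be)-D\bS(\bxi)\big)\ep(\bw)\,dt .$$
By \eqref{eq:zsmall}, $\jb{\bxi}$ and $\jb{\be}$ are comparable. So Lemma \ref{lem:path} bounds the increment of $\bS$ as required. For the integral we use \eqref{eq:S}, \eqref{eq:zsmall} and $\mu_1^{1/2}\ge K^{-1}$, which give
$$|D\bS(\be)-D\bS(\bxi)|\le c(p,\Lambda)K^{-1}\jb{\be}^{p-3}\le c(p,\Lambda)\mu_1^{1/2}\mu^{1/2}.$$
This proves \eqref{eq:Sigma}. By the Cauchy--Schwarz inequality in space and time,
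\begin{align*}
2|(\bSig,\ep(\bw_1))|&\le c(p,\Lambda)K^{(p-2)_+/2}\big(sE\,Z(t_1)\big)^{1/2}\\
&\le\tfrac\lambda2E+c(p,\lambda,\Lambda)K^{(p-2)_+}sZ(t_1).
\end{align*}
Inserting this in \eqref{eq:pre} gives \eqref{eq:key}.
\end{proof}

\begin{lemma}\label{lem:morrey}
On $\Omega_{R,K}$ and for every $t<\sigma$, the field $\bg(t)=\PP\Div\bS(\be(t))$ satisfies \eqref{eq:morrey} with $\beta$ from Lemma \ref{lem:time} and $\Gamma=cK^N$.
\end{lemma}

\begin{proof}
The case $t=0$ is clear, so let $0<t<\sigma$. Put $E(s)=\int_{t-s}^tZ\,dt'$ for $0<s\le t$. Then $E'(s)=Z(t-s)$, and \eqref{eq:key} implies $\beta E(s)\le sE'(s)+cK^Ns^{1/3}$. Equivalently,
$$\big(s^{-\beta}E(s)\big)'\ge-cK^Ns^{-\beta-2/3}.$$
Since $\beta\le\frac16$, integration from $s$ to $t$ gives $s^{-\beta}E(s)\le t^{-\beta}E(t)+cK^N$. The number $Z(0)$ is determined by the data. So \eqref{eq:key} with $t_1=0$ gives $E(t)\le cK^Nt^{1/3}$, and we conclude that
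$$E(s)\le cK^Ns^\beta\qquad(0<s\le t).$$

Let $0<r\le\frac14$. If $r\le t$, choose $t_1\in[t-r,t]$ with $rZ(t_1)\le E(r)$. If $r>t$, take $t_1=0$. In both cases
$$t-t_1\le r,\qquad rZ(t_1)\le cK^Nr^\beta .$$
Hence $\|\bw(t)-\bw(t_1)\|_2^2\le cK^Nr^\beta$ by \eqref{eq:key}. We split $\bg(t)$ into $\bw(t)-\bw(t_1)$, $\bw(t_1)$ and $\bg(t)-\bw(t)$. H\"older's inequality and Lemma \ref{lem:fixed}(b) then yield
\begin{align*}
\int_{B_r(x)}|\bg(t)|^2\,dy&\le3\|\bw(t)-\bw(t_1)\|_2^2+cr\|\bw(t_1)\|_4^2+cr\|\bg(t)-\bw(t)\|_4^2\\
&\le cK^Nr^\beta+cr\big(R+Z(t_1)+K^2\big)\le cK^Nr^\beta .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:good} and the Borel--Cantelli lemma, almost every $\omega$ has the following property: for each admissible integer $R$, it belongs to $\Omega_{R,K}$ for all large $K\in\{2^i:i\in\N\}$. Fix such an $\omega$ for which the conclusion of Theorem \ref{thm:drift} holds. Choose $R$ larger than the quantity in that theorem. Then $\sigma<\tau$ is possible only if $M(\sigma)=K$.

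For $t<\sigma$ we apply Theorem \ref{thm:stat}(a), using Lemma \ref{lem:morrey} and \eqref{eq:poly}. It gives
$$M(t)^p\le c\,K^{(p-2)_+}K^{(2-p)_+}\log K=c\,K^{|p-2|}\log K .$$
The constant is independent of $K$, and $|p-2|<p$ because $p>1$. We can therefore fix $K$ so large that $M(t)\le K/2$ for all $t<\sigma$. By continuity $\sigma=\tau$.

Thus $M$, $I$ and $\Gamma$ are bounded on $[0,\tau)$, and $\beta$ is fixed. Theorem \ref{thm:stat}(b) and \eqref{eq:H1} show that $\sup_{t<\tau}\|\bu(t)\|_{C^{1,\gamma}}<\infty$ for some $\gamma>0$. By \eqref{eq:crit} this forces $\tau^*>T$ almost surely. Since $T$ was arbitrary, $\bu$ is a global smooth solution. If $\Phi=0$, smoothness in time follows from $\partial_t\bu=\NN(\bu)$.

Let $\bv$ be another solution. Almost surely $\bS(\ep(\bv))$ and $\bv\otimes\bv$ belong to $L^{\bar p'}((0,T)\times\T)$. After stopping, It\^o's formula for the square of the norm \cite[Theorem 4.2.5]{LR} therefore applies to $\bv-\bu$. By monotonicity and \eqref{eq:Phi},
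$$d\|\bv-\bu\|_2^2\le c(1+\|\nabla\bu\|_\infty)\|\bv-\bu\|_2^2\,dt+d\mathcal M$$
with a continuous local martingale $\mathcal M$. Lemma \ref{lem:gron} gives $\bv=\bu$.
\end{proof}

\begin{remark}
The spatial smoothness of the noise in \eqref{eq:Phi} is essential for our estimates \eqref{eq:q} and \eqref{eq:zsmall}. For the unsmoothed coefficients $\PP g_k(\cdot,\bu)$, the quantity $q$ involves the full velocity gradient, which is not controlled pointwise by the strain. We do not know whether Theorem \ref{thm:main} holds for such noise in the whole range of $p$. The case of no-slip boundary conditions is also left open here, since \eqref{eq:coer} relies on periodicity.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{Br} D. Breit, Regularity theory for nonlinear systems of SPDEs. Manuscripta Math. 146 (2015), 329--349.
\bibitem{Br2} D. Breit, Existence theory for stochastic power law fluids. J. Math. Fluid Mech. 17 (2015), 295--326.
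\bibitem{BG} D. Breit, F. Gmeineder, Electro-rheological fluids under random influences: martingale and strong solutions. Stoch. Partial Differ. Equ. Anal. Comput. 7 (2019), 699--745.
\bibitem{BrGa} H. Brezis, T. Gallou\"et, Nonlinear Schr\"odinger evolution equations. Nonlinear Anal. 4 (1980), 677--681.
\bibitem{DZ} G. Da Prato, J. Zabczyk, Stochastic Equations in Infinite Dimensions, 2nd ed. Cambridge University Press, 2014.
\bibitem{DE} L. Diening, F. Ettwein, Fractional estimates for non-differentiable elliptic systems with general growth. Forum Math. 20 (2008), 523--556.
\bibitem{DKS} L. Diening, P. Kaplick\'y, S. Schwarzacher, Campanato estimates for the generalized Stokes system. Ann. Mat. Pura Appl. 193 (2014), 1779--1794.
\bibitem{FS} J. Frehse, G. A. Seregin, Full regularity for a class of degenerated parabolic systems in two spatial variables. Manuscripta Math. 99 (1999), 517--539.
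\bibitem{GZ} N. Glatt-Holtz, M. Ziane, Strong pathwise solutions of the stochastic Navier--Stokes system. Adv. Differential Equations 14 (2009), 567--600.
\bibitem{Ka} P. Kaplick\'y, Regularity of flows of a non-Newtonian fluid subject to Dirichlet boundary conditions. Z. Anal. Anwendungen 24 (2005), 467--486.
\bibitem{KMS} P. Kaplick\'y, J. M\'alek, J. Star\'a, Global-in-time H\"older continuity of the velocity gradients for fluids with shear-dependent viscosities. NoDEA 9 (2002), 175--195.
\bibitem{LR} W. Liu, M. R\"ockner, Stochastic Partial Differential Equations: An Introduction. Springer, 2015.
\bibitem{MNRR} J. M\'alek, J. Ne\v cas, M. Rokyta, M. R\r u\v zi\v cka, Weak and Measure-valued Solutions to Evolutionary PDEs. Chapman \& Hall, 1996.
\bibitem{Mo} C. Mooney, Finite time blowup for parabolic systems in two dimensions. Arch. Ration. Mech. Anal. 223 (2017), 1039--1055.
\bibitem{NS} J. Ne\v cas, V. \v Sver\'ak, On regularity of solutions of nonlinear parabolic systems. Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 18 (1991), 1--11.
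\bibitem{Se} G. A. Seregin, Flow of two-dimensional generalized Newtonian fluid. Algebra i Analiz 9 (1997), 167--200.
\bibitem{SB} C. Sin, E. S. Baranovskii, H\"older continuity of solutions for unsteady generalized Navier--Stokes equations with $p(x,t)$-power law in 2D. J. Math. Anal. Appl. 517 (2023).
\bibitem{TY} Y. Terasawa, N. Yoshida, Stochastic power law fluids: existence and uniqueness of weak solutions. Ann. Appl. Probab. 21 (2011), 1827--1859.
\bibitem{Wi} J. Wichmann, Temporal regularity of symmetric stochastic $p$-Stokes systems. J. Math. Fluid Mech. 26 (2024).
\bibitem{Wid} K.-O. Widman, H\"older continuity of solutions of elliptic systems. Manuscripta Math. 5 (1971), 299--308.
\end{thebibliography}

\end{document}
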